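\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\gmin}{g_{\min}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}

\title{Eliminating Negative Monte Carlo Weights without Smearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a method that converts Monte Carlo events with signed weights into
independent events with equal positive weights and exactly the correct
distribution. Like cell resampling, it only inspects generated events and does
not refer to any analysis. Its bias, however, is zero for every observable and
every sample size. We assume bounded weights and known bounds on the positivity
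and smoothness of the local mean weight. For smoothness $s$ in a
$D$-dimensional phase space, the probability that $M$ output events require more
than $N$ generated events is $\mathcal{O}(M N^{-s/D})$ once $N$ exceeds a fixed
multiple of $M$. We prove that this order is optimal among all exact methods.
In particular, the cost can be made almost surely linear in $M$ if and only if
$s>D$, although its mean is always infinite.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Collider predictions beyond leading order rely on subtraction, matching and
merging, and each of these steps can produce events with negative weight. If a
fraction $r_-$ of an unweighted sample is negative, matching the precision of
$M$ positive events takes
\begin{equation}
  \label{eq:cost}
  \frac{M}{(1-2r_-)^2}
\end{equation}
events, see for example~\cite{Danziger}. All of them have to be stored and passed
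through an expensive detector simulation.

One remedy is to change the generator. Examples include folding~\cite{Nason},
modified matching schemes~\cite{Frederix,ESME}, ARCANE reweighting~\cite{ARCANE}
and smeared matrix elements~\cite{Gambhir}. Folding and ARCANE reweighting leave
the prediction exactly unchanged. To achieve this they combine contributions at
one and the same phase-space point, which requires access to the internals of
the calculation.

A second remedy treats the generator as a black box and modifies the weights
afterwards, using histograms~\cite{Positive} or neural
networks~\cite{NachmanThaler,NachmanNoll,Palmer}. The \emph{cell resampling} of
Andersen and Maier~\cite{AM} does this without reference to a process or an
analysis, by redistributing weights among nearby events. It has since been
scaled to billions of events~\cite{AMM}, applied to merged
samples~\cite{Merged}, and equipped with distance functions that distort
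distributions less~\cite{Relative,OT}. Two limitations remain in these
approaches. First, no two generated events coincide, so the cancellation smears
the prediction. The resulting bias only disappears in the limit of infinite
statistics. Second, events that have influenced each other's weights are no
longer independent, which invalidates the usual error estimates~\cite{ARCANE}.

In the following, we show that a black-box method can avoid both limitations.
Our method, \emph{exact cell unweighting}, accepts each candidate event with a
probability exactly proportional to the unknown mean weight at its phase-space
point. Nearby events determine this probability up to a small error, and a
rarely invoked correction cancels the error exactly. The price is that the
number of generated events is random. We prove that this is unavoidable, and we
determine the optimal probability of exceeding a given budget up to a constant
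factor.

We build on two established tools. \emph{Bernoulli
factories}~\cite{KO,NP,Huber} simulate a random decision whose probability is a
function of another, unknown, probability. Their use for sign problems is
discussed in~\cite{JT,LDL}. \emph{Randomised telescoping}~\cite{McLeish,RG} turns
a convergent sequence of estimates into an unbiased one; see~\cite{LKPR} for a
related simulation of events of unknown probability. A factory needs repeated
independent estimates of the same number, which a black-box generator does not
provide. Our contribution is to construct such estimates at all candidate
points from one shared sample, together with the cost analysis and a matching
lower bound.

We describe the method and prove its exactness in section~\ref{sec:method}. The
upper and lower bounds on the cost are derived in section~\ref{sec:cost}, and
section~\ref{sec:conclusions} contains our conclusions. All results are
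analytical, and we report no numerical tests.

\section{Exact Cell Unweighting}
\label{sec:method}

\subsection{Assumptions and Main Result}
\label{sec:setup}

We model the generator as a source of independent events $(x,w)$ with an unknown
common distribution $P$. The point $x\in[0,1]^D$ comprises all information that
later simulation steps depend on. It is distributed with a density $p$. The
weight $w$ can have either sign and may fluctuate at fixed $x$. In terms of the
\emph{local mean weight} $g(x)=\EE[w\,|\,x]$, the cross section is
\begin{equation}
  d\sigma = p(x)\,g(x)\,dx\,,\qquad \sigma=\int d\sigma\,.
\end{equation}
We can neither evaluate $p$ or $g$ nor ask for an event at a point of our choice.

For a smoothness $s>0$, let $k=\lceil s\rceil-1$. The H\"older norm $\|g\|_s$ is
the sum of the maximum norms of all derivatives up to order $k$ and the H\"older
constants, with exponent $s-k$, of the derivatives of order $k$. We consider the
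class $\mathcal{P}$ of all generators with
\begin{equation}
  \label{eq:class}
  |w|\le\wmax\,,\qquad g\ge\gmin>0\,,\qquad \|g\|_s\le\Lambda\,,\qquad
  0<\pmin\le p\le\pmax\,,
\end{equation}
where the bounds are known. No smoothness is required of $p$. We call $P$
\emph{interior} if the bounds on $g$, $\|g\|_s$ and $p$ hold with some margin.
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only
on $D$, $s$ and the bounds in~\eqref{eq:class}.

Let $W=2\wmax$. If $g$ were known, we could generate $n$ candidate events and
accept each with probability $g(x)/W$. We think of the result as $n$ slots, each
of which contains an event or is empty. The slots are independent, with
distribution
\begin{equation}
  \label{eq:F}
  F(dx)=\frac{d\sigma}{W}\,,\qquad F(\text{empty})=1-\frac{\sigma}{W}\,,
\end{equation}
and the mean number of accepted events is $M=n\sigma/W$.

An \emph{exact method} reads events from the generator, may use auxiliary random
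numbers, stops after an almost surely finite number $T$ of events, and returns
$n$ independent slots with distribution $F$, whatever the generator
$P\in\mathcal{P}$. Giving each accepted event the weight $W/n$, we then have
\begin{equation}
  \label{eq:unbiased}
  \EE\biggl[\frac{W}{n}\sum_{i\text{ accepted}} O(x_i)\biggr]=\int O\,d\sigma
\end{equation}
for every integrable observable $O$ and every $n$. This includes arbitrarily
narrow histogram bins. Since the slots are independent, the standard error
estimates apply as well.

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a universal constant $c_0$ such that, for every $n$ and
  every budget $N\ge c_0\,n\,\wmax/\gmin$, exact cell unweighting is an exact
  method. It selects a subset of the first $n$ generated events, and for all
  $P\in\mathcal{P}$
  \begin{equation}
    \label{eq:upper}
    \PP(T>N)\le C\,M N^{-s/D}\,.
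  \end{equation}
\item[(b)] For every interior $P$ there is a constant $c_P>0$ such that every
  exact method satisfies, for all $N\ge n$,
  \begin{equation}
    \label{eq:lower}
    \PP(T>N)\ge 1-\exp\bigl(-c_P\,M N^{-s/D}\bigr)\,.
  \end{equation}
  Moreover, every exact method has $\EE T=\infty$ for this $P$.
\end{enumerate}
\end{theorem}

Together, the two bounds show that the optimal probability of exceeding the
budget is of order $\min(1,MN^{-s/D})$. Part~(b) also covers methods that move
events or create new ones. Our proof gives $c_0=4800$, which we have not tried
to optimise.

\subsection{From Weights to Coins}
\label{sec:coins}

A \emph{$\theta$-coin} is a random bit that shows heads with probability
$\theta$. For a candidate at $x$ we need a $g(x)/W$-coin. A single weight cannot
serve as the probability for this coin, since it may be negative. The shifted
value $\frac12+\frac{w}{2W}$, however, is a valid probability. An event located
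exactly at $x$ would therefore give us a coin with probability
\begin{equation}
  \label{eq:theta}
  \theta(x)=\frac12+\frac{g(x)}{2W}\,.
\end{equation}
The shift can be removed with a Bernoulli factory.

\begin{lemma}
\label{lem:factory}
Let $0<\gamma_0\le\frac12$. There is an algorithm which, for any unknown
$\gamma\in[\gamma_0,\frac12]$, turns independent $\frac{1+\gamma}{2}$-coins into
a $\gamma$-coin. The number $K$ of coins it requests satisfies
$\EE K\le150/\gamma_0$, and each moment of $K$ is bounded uniformly in $\gamma$.
\end{lemma}

The algorithm is a variant of Huber's linear factory~\cite{Huber}. Since we need
all moments of $K$, we give a proof in appendix~\ref{sec:factory}. We apply the
lemma with $\gamma=g(x)/W$ and $\gamma_0=\gmin/W$, and write
$\kappa=150\,W/\gmin$ for the bound on $\EE K$. The condition on the budget in
theorem~\ref{thm:main} then reads
\begin{equation}
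  \label{eq:budget}
  N\ge16\,\kappa\,n\,.
\end{equation}

We also use the following result of Keane and O'Brien~\cite{KO}. If $f$ is a
continuous function from a closed interval $I\subset(0,1)$ to $(0,1)$, then
there is an algorithm which, for any unknown $\theta\in I$, turns an almost
surely finite number of independent $\theta$-coins into an $f(\theta)$-coin. In
particular, for any known $A\ge1$ we can \emph{amplify} a $(\frac12+z)$-coin to a
$(\frac12+Az)$-coin, provided $|Az|\le\frac14$.

\subsection{Coins at a Prescribed Phase-Space Point}
\label{sec:point}

It remains to produce $\theta(x)$-coins from events that are not located at $x$.
We give two constructions. The first is always available but expensive. The
second usually consumes a single event and only rarely calls the first.

\subsubsection{Reserve Coins}
\label{sec:reserve}

Let $y$ be any phase-space point, and suppose that we can draw on an unlimited
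\emph{reserve} of fresh events. Using the bound on $\|g\|_s$, we choose balls
$B_0,B_1,\dots$ around $y$ such that
\begin{equation}
  |g(x)-g(y)|\le 2^{-t}\,\frac{W}{12}\qquad\text{for all }x\in B_t\,.
\end{equation}
The mean weights $a_t=\EE[w\,|\,x\in B_t]$ converge to $g(y)$ and obey
$|a_t-a_{t-1}|\le2^{-t}W/4$. We can therefore write
\begin{equation}
  \label{eq:telescope}
  \theta(y)=\frac12\Bigl(\frac12+\frac{a_0}{W}\Bigr)
  +\sum_{t=1}^\infty2^{-t-1}\Bigl(\frac12+2^t\,\frac{a_t-a_{t-1}}{W}\Bigr)\,,
\end{equation}
where every bracket lies between $0$ and $1$.

We draw $t\ge0$ with probability $2^{-t-1}$ and simulate the corresponding
bracket. For $t=0$, we wait for a reserve event in $B_0$ and return heads with
probability $\frac12+w/W$, where $w$ is its weight. For $t\ge1$, we wait for one
event in $B_t$ and then for another one in $B_{t-1}$, with weights $w$ and $w'$.
Returning heads with probability $\frac12+(w-w')/(2W)$ gives a coin with
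probability $\frac12+(a_t-a_{t-1})/(2W)$. We can repeat this independently as
often as needed, and amplification by $A=2^{t+1}$ yields the bracket. The
outcome is an exact $\theta(y)$-coin, obtained from an almost surely finite
number of events. We call it a \emph{reserve coin}.

\subsubsection{Cell Coins}
\label{sec:cell}

Let $J$ be the dimension of the space of polynomials in $D$ variables with degree
at most $k$. We fix $J$ points inside the unit cube at which interpolation by
such polynomials is unique. Around them we place disjoint closed boxes
$S_1,\dots,S_J$ of equal volume $v$. If the boxes are small enough, the
interpolation determinant is bounded away from zero for all choices of nodes
$x_j\in S_j$. The corresponding Lagrange polynomials $\phi_j$ then have uniformly
bounded coefficients, so that
\begin{equation}
  \label{eq:lagrange}
  \sum_{j=1}^J|\phi_j(x)-\phi_j(x')|\le L\,|x-x'|_\infty
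\end{equation}
on the unit cube, with $L$ depending only on $D$ and $s$. We set
\begin{equation}
  \label{eq:delta}
  \delta=\min\Bigl(\frac14,\frac{v\,\pmin}{J\,\pmax}\Bigr)
\end{equation}
and fix a power of two $R\ge\max(1,L/\delta)$.

Now let $Q$ be a cube of side $h$ that contains $x$. We transfer the boxes to $Q$
by scaling and translation. We also divide $Q$ into $R^D$ equal subcubes and
denote the one containing $x$ by $Q'$. A \emph{cell} for $x$ consists of a
\emph{neighbour} $(x_0,w_0)$ in $Q'$ and a \emph{stencil} of events $(x_j,w_j)$,
one in each box. At this stage we know their positions, but have not read their
weights.

With the Lagrange polynomials for the stencil we define
$\lambda_j=\phi_j(x)-\phi_j(x_0)$. Equation~\eqref{eq:lagrange} gives
$\sum_j|\lambda_j|\le L/R\le\delta$. We decompose the mean weight as
\begin{equation}
  \label{eq:split}
  g(x)=g(x_0)+\sum_{j=1}^J\lambda_j\,g(x_j)+e\,.
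\end{equation}
The remainder $e$ is linear in $g$ and vanishes for polynomials of degree at most
$k$. Subtracting a Taylor polynomial on $Q$ from $g$, we find
$|e|\le c_1\Lambda h^s$ with a known constant $c_1$ that depends only on $D$ and
$s$. We define
\begin{equation}
  \label{eq:eps}
  \epsilon_h=\frac{2c_1\Lambda h^s}{W}
\end{equation}
and only use cubes with $\epsilon_h\le\frac14$.

A \emph{cell coin} is obtained by choosing one of three branches at random, one
for each term in equation~\eqref{eq:split}.
\begin{enumerate}
\item With probability $1-\delta-\epsilon_h$, read $w_0$ and return heads with
  probability
  \[ \frac12+\frac{w_0}{2W(1-\delta-\epsilon_h)}\,. \]
\item With probability $\delta$, read $w_1,\dots,w_J$ and return heads with
  probability
  \[ \frac12+\frac{1}{2W\delta}\sum_{j=1}^J\lambda_jw_j\,. \]
\item With probability $\epsilon_h$, use the reserve to return heads with
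  probability
  \[ \frac12+\frac{e}{2W\epsilon_h}\,. \]
\end{enumerate}
The first two expressions are valid probabilities because all weights are at most
$W/2$ in magnitude and $1-\delta-\epsilon_h\ge\frac12$.

To implement the third branch, we write $e=\sum_a b_a\,g(y_a)$. Here, $y_a$ runs
over $x,x_0,x_1,\dots,x_J$, and the coefficients $b_a$ are known from
equation~\eqref{eq:split}. Let $Z=\sum_a|b_a|$. We pick $a$ with probability
$|b_a|/Z$, draw a reserve coin at $y_a$, and invert it if $b_a<0$. The result
shows heads with probability $\frac12+e/(2WZ)$. We amplify it by
$A=Z/\epsilon_h$, which is allowed since $|e|/(2W\epsilon_h)\le\frac14$.

Averaging over the branches and over the unread weights at fixed positions, the
probability of heads is
\begin{equation}
  \label{eq:exact}
  \frac12+\frac{1}{2W}\Bigl(g(x_0)+\sum_{j=1}^J\lambda_j\,g(x_j)+e\Bigr)=\theta(x)\,.
\end{equation}
This holds for every admissible cube. The size of the cell only determines how
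often the reserve is needed.

The second branch is the reason why $c_0$ does not depend on $D$ or $s$. A
stencil can contain many events, but the neighbour is so close to $x$ that the
stencil only has to supply a small correction. It is therefore read only with
the small probability $\delta$.

\subsubsection{Example for a Cell Coin}

For $s=1$, the only polynomials are constants and $\lambda_1=0$. The second branch
can be dropped, the cell reduces to one neighbour, and $e=g(x)-g(x_0)$. Most of
the time we simply use the weight of the neighbour. With a probability
proportional to the cell size we instead compare reserve coins at $x$ and $x_0$.

This special case needs no coordinates. It works in any separable metric space in
which $g$ has a known Lipschitz constant, since every ball around a generated
event almost surely has positive probability. Exact coins can thus also be built
from the distance functions of~\cite{AM,Relative,OT}, given such a constant. Only
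our cost estimate relies on the geometry of the cube.

\subsection{The Algorithm}
\label{sec:algorithm}

We start by generating $N$ events. The first $n$ are the \emph{candidates}. The
next $\lfloor N/3\rfloor$ form a pool of neighbours, and a further
$\lfloor N/3\rfloor$ form a pool of stencil events. The reserve consists of the
events after the first $N$, which are only generated on demand.

We use the dyadic partitions of the unit cube, with side lengths
$h_\ell=2^\ell h_0$ at \emph{levels} $\ell=0,1,\dots$. The smallest length is the
power of two with $1\le Nh_0^D<2^D$. The last level has the largest dyadic side
length $h_*\le1$ with $\epsilon_{h_*}\le\frac14$. If $h_0>h_*$, there are no
levels.

Each candidate $i$ runs its own copy of the algorithm in
lemma~\ref{lem:factory}, which requests $\theta(x_i)$-coins. The requests are
served as follows.
\begin{enumerate}
\item For each level in increasing order, go through the candidates that have not
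  yet reached a decision. Let $Q$ be the cube of this level that contains $x_i$.
\item For each request, form a cell in $Q$ from the earliest suitable unused
  events in the two pools and deliver a cell coin. Mark an event as used when its
  weight is read.
\item If no cell can be formed, the candidate is \emph{blocked} at this level. It
  keeps its state and resumes at the next level.
\item After the last level, serve all remaining requests with reserve coins.
\end{enumerate}
A candidate is accepted if its factory returns heads. Sorting the events into
cubes takes $\mathcal{O}(N)$ operations per level, and each request takes a
constant number. Apart from calls to the reserve, the mean computing time is
therefore $\mathcal{O}(N\log N)$.

To prove exactness, we condition on the positions of the first $N$ events. Given
also everything that has been read or drawn before a request, the unread weights
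in the pools are independent, with means given by $g$ at their positions. The
unread part of the reserve is a fresh sequence of independent events. By
equations~\eqref{eq:telescope} and~\eqref{eq:exact}, a coin delivered to
candidate $i$ thus shows heads with conditional probability $\theta(x_i)$,
whatever has happened before.

Consequently, we obtain the same joint distribution if we draw in advance an
independent sequence of $\theta(x_i)$-coins for each candidate, together with the
auxiliary random numbers for its factory. Each request is then served with the
next coin of that sequence, and the other variables of the request are drawn from
their conditional distribution given the coin. In this representation, the
decision for candidate $i$ and its total number $K_i$ of requests only depend on
its own sequence and random numbers. Hence the triples
\begin{equation}
  \label{eq:triples}
  (x_i,\ \text{decision for }i,\ K_i)\,,\qquad i=1,\dots,n\,,
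\end{equation}
are independent, identically distributed, and independent of the positions in the
pools. By lemma~\ref{lem:factory}, candidate $i$ is accepted with probability
$g(x_i)/W$. All $K_i$ are almost surely finite and each coin is delivered in
finite time, so $T<\infty$ almost surely. The method is exact.

\subsection{Relation to Cell Resampling}

Both methods obtain information about the cross section near an event from a
cell of nearby events, and neither changes any kinematics. In cell
resampling~\cite{AM}, the cell average replaces the local value. The bias is then
controlled by limiting the cell size, at the expense of leaving some negative
weights. In our method, the difference to the local value is restored by the
third branch of the cell coin. No negative weights remain, and large cells only
affect the cost. In addition, each weight is read at most once, which is what
makes the output events independent.

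In return, we need the prior bounds~\eqref{eq:class} and the option to generate
additional events. Section~\ref{sec:fixed} shows that neither the smoothness
bound nor this option can be dispensed with.

\section{The Number of Generated Events}
\label{sec:cost}

\subsection{Upper Bound}

We now prove the bound~\eqref{eq:upper}. If $h_0>h_*$, then $N$ is bounded by a
constant. Since $M\ge\gmin/W$, the bound is then trivial for large enough $C$. We
therefore assume $h_0\le h_*$ and first show that blocking at high levels is
rare.

\begin{lemma}
\label{lem:block}
For each integer $q\ge1$ there is a constant $C_q$ such that a given candidate is
blocked at level $\ell$ with probability at most $C_q\,2^{-\ell Dq}$.
\end{lemma}

\begin{proof}
We condition on the position $x_i$ of the candidate. Let $Q$ be its cube at level
$\ell$, with subcube $Q'$ and boxes $S_j$. For a region $A$, write
$\mu_A=N\int_Ap\,dx$. For each of these regions we have $\mu_A\ge c\,2^{\ell D}$.
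We consider three conditions.

\emph{Demand.} For $A=Q$ and $A=Q'$, the total number of requests from candidates
in $A$ is at most $\mu_A/8$.

To bound the probability that this fails, note that the other candidates
contribute the sum of the independent variables $X_j=K_j\mathbf{1}_{x_j\in A}$
with $j\ne i$, see~\eqref{eq:triples}. By equation~\eqref{eq:budget}, the mean of
this sum is at most $\mu_A/16$. Rosenthal's inequality~\cite{Rosenthal} and
lemma~\ref{lem:factory} give
\begin{equation}
  \EE\Bigl|\sum_j(X_j-\EE X_j)\Bigr|^{2q}
  \le C_q\Bigl[\Bigl(\sum_j\EE X_j^2\Bigr)^q+\sum_j\EE X_j^{2q}\Bigr]
  \le C_q'\,(\mu_A^q+\mu_A)\,.
\end{equation}
By Markov's inequality, the sum exceeds its mean by more than $\mu_A/32$ with
probability $\mathcal{O}(\mu_A^{-q})$. The same estimate holds for the event
$K_i>\mu_A/32$, as all moments of $K_i$ are bounded.

\emph{Supply.} The neighbour pool initially has more than $\mu_{Q'}/4$ events in
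$Q'$, and the stencil pool has more than $\mu_{S_j}/4$ events in each $S_j$.

These numbers are binomial. Since $N\ge16$, we have
$\lfloor N/3\rfloor\ge7N/24$, so their means are at least $7/6$ times the stated
thresholds. By the Chernoff bound, the condition fails with probability at most
$C\exp(-c\,2^{\ell D})$.

\emph{Stencil use.} Among the first $\lfloor\mu_Q/8\rfloor$ cell coins delivered
to candidates in $Q$, at most $\delta\mu_Q/4$ use the second branch.

Each successive coin takes this branch with probability $\delta$, independently
of the past. The count is thus dominated by a binomial variable with mean at most
$\delta\mu_Q/8$, and the condition fails with probability at most
$\exp(-c\,2^{\ell D})$.

Suppose that all three conditions hold. Dyadic cubes are nested. Up to and
including level $\ell$, neighbours in $Q'$ are therefore only used by candidates
in $Q'$, and stencil events in $Q$ only by candidates in $Q$. At most
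$\mu_{Q'}/8$ neighbours in $Q'$ are used, so an unused one always remains. The
number of used stencil events in $Q$ is at most
\begin{equation}
  \frac{J\delta\mu_Q}{4}\le\frac{v\,\pmin}{\pmax}\,\frac{\mu_Q}{4}\le\frac{\mu_{S_j}}{4}
\end{equation}
for each $j$, by equation~\eqref{eq:delta}. Every box therefore retains an unused
event as well, and the candidate is not blocked. Adding the three failure
probabilities proves the lemma.
\end{proof}

The budget is only exceeded if a cell coin takes the third branch or a candidate
is blocked at the last level. We choose $q$ with $Dq>2s$. A candidate receives on
average at most $\kappa$ coins at level $0$. At level $\ell\ge1$ it receives at
most $K_i$ coins, and none unless it was blocked at level $\ell-1$. By the
Cauchy--Schwarz inequality and lemma~\ref{lem:block}, the mean number is at most
$C\,2^{-\ell Dq/2}$. Each of these coins takes the third branch with conditional
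probability $\epsilon_{h_\ell}=2^{\ell s}\epsilon_{h_0}$. Summing over candidates
and levels, we obtain
\begin{equation}
  \PP(T>N)\le C\,n\,\biggl[\epsilon_{h_0}\sum_{\ell\ge0}2^{\ell(s-Dq/2)}
  +\Bigl(\frac{h_0}{h_*}\Bigr)^{Dq}\biggr]\le C'\,n\,h_0^s\,.
\end{equation}
With $h_0<2N^{-1/D}$ and $n\le MW/\gmin$, this completes the proof of
theorem~\ref{thm:main}(a).

\subsection{Lower Bound}
\label{sec:lower}

The idea behind theorem~\ref{thm:main}(b) is to add a few negative-weight events
just where the output events lie. This lowers the cross section there, and an
exact method has to respond. If the modified region is small, however, a method
that stops early will rarely have seen any of the added events.

Let $P$ be interior. In this and the following subsections, constants may also
depend on $P$. We divide phase space into a grid of cubes of side $h$, where
$1/h$ is an integer. A \emph{pattern} $A$ specifies for each of the $n$ slots
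either that it is empty or the grid cube that contains its event. We fix a pattern
with $m$ occupied slots and denote the union of the specified cubes by $U$.

We enlarge each cube of $U$ to side $2h$ and convolve the indicator function of
the union with a fixed smooth probability density, scaled to be supported in a
centred cube of side $h$. The resulting function $u$ satisfies $0\le u\le1$, is
equal to $1$ on $U$, has support of volume at most $m(3h)^D$, and obeys
$\|u\|_s\le Ch^{-s}$. For $0<\alpha\le1$, let $\nu$ be the measure that places
events of weight $-\wmax$ with density $\alpha\,u(x)\,p(x)$. Its total mass is
\begin{equation}
  \label{eq:eta}
  |\nu|\le m\eta\,,\qquad \eta=\alpha\,\pmax\,(3h)^D\,.
\end{equation}
The modified generator $P'=(P+\nu)/(1+|\nu|)$ has
\begin{equation}
  p'=p\,\frac{1+\alpha u}{1+|\nu|}\,,\qquad
  g'=g-(g+\wmax)\,\frac{\alpha u}{1+\alpha u}\,.
\end{equation}
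We set $\alpha=c_2h^s$, so that $\|\alpha u\|_s\le Cc_2$. The H\"older norm of a
product is bounded by a constant times the product of the norms. Hence
$\|g'-g\|_s\le Cc_2$ for small $c_2$, and also $|p'-p|\le Cc_2$. Since $P$ is
interior, we can choose $c_2>0$, independently of $h$ and $A$, such that
$P'\in\mathcal{P}$.

Next, we compare the slot distributions. We have
$p'g'=p\,(g-\alpha u\,\wmax)/(1+|\nu|)$ and $g\le\wmax$. For each grid cube $Q$
in $U$, this implies
\begin{equation}
  \label{eq:FQ}
  F'(Q)\le(1-\alpha)\,F(Q)\,.
\end{equation}
The total cross section decreases by $(\sigma+\wmax)|\nu|/(1+|\nu|)\le W|\nu|$.
Since $F(\text{empty})\ge\frac12$, it follows that
$F'(\text{empty})\le(1+2m\eta)\,F(\text{empty})$. An exact method therefore
returns the pattern $A$ with probabilities that satisfy
\begin{equation}
  \label{eq:ideal}
  \PP'(A)\le\PP(A)\,e^{-m\alpha+2nm\eta}\,.
\end{equation}

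On the other hand, $P'\ge e^{-m\eta}P$ as measures. Whether the method stops
after $t$ events and returns $A$ depends only on these events and the auxiliary
random numbers. Thus $\PP'(T=t,A)\ge e^{-m\eta t}\,\PP(T=t,A)$. Summing over $t$
and combining with equation~\eqref{eq:ideal}, we arrive at
\begin{equation}
  \label{eq:key}
  \EE\bigl[e^{-m\eta T}\,\big|\,A\bigr]\le e^{-m(\alpha-2n\eta)}\,.
\end{equation}
This inequality only refers to the original generator $P$, and it holds for every
pattern.

Given $N\ge n$, we choose the largest admissible $h$ with
$6N\pmax(3h)^D\le1$. Then $(N+2n)\eta\le\alpha/2$ and $\alpha\ge cN^{-s/D}$.
Equation~\eqref{eq:key} gives $\PP(T\le N\,|\,A)\le e^{-m\alpha/2}$. The number
$m$ of occupied slots is binomial with mean $M$, so averaging over patterns
yields
\begin{equation}
  \label{eq:success}
  \PP(T\le N)\le\Bigl[1-\frac{\sigma}{W}\bigl(1-e^{-\alpha/2}\bigr)\Bigr]^n
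  \le e^{-\alpha M/4}\,.
\end{equation}
This is the bound~\eqref{eq:lower}.

Finally, let $h$ be any grid size with $2n\eta\le\alpha/2$. For $m\ge1$, Jensen's
inequality applied to equation~\eqref{eq:key} gives
\begin{equation}
  \EE[T\,|\,A]\ge\frac{\alpha}{2\eta}=\frac{1}{2\pmax(3h)^D}\,.
\end{equation}
The probability of $m\ge1$ is positive and does not depend on $h$. Taking
$h\to0$ shows that $\EE T=\infty$ and completes the proof of
theorem~\ref{thm:main}.

\subsection{Scaling with the Sample Size}

The infinite mean is caused by rare and very long calls to the reserve. For a
sufficiently smooth mean weight, such calls eventually stop occurring altogether.

\begin{corollary}
\label{cor:linear}
For $s>D$, an infinite sequence of independent events with the exact distribution
$d\sigma/\sigma$ can be produced such that, almost surely, the number of generated
events per output event is eventually at most
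\begin{equation}
  \label{eq:rate}
  5c_0\,\frac{\wmax^2}{\sigma\,\gmin}\,.
\end{equation}
For $s\le D$ and interior $P$, there is no constant $a$ for which exact methods
achieve $\PP(T\le an)\to1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
We run the algorithm on successive blocks $b=0,1,\dots$ of fresh events, with
$n_b=2^b$ candidates and budget $N_b=\lceil16\kappa\rceil\,n_b$. By
equation~\eqref{eq:upper}, block $b$ exceeds its budget with probability at most
$C\,2^{b(1-s/D)}$. For $s>D$ these probabilities have a finite sum. By the
Borel--Cantelli lemma, only finitely many blocks exceed their budget, so the total
excess $T_0$ is almost surely finite. Completing the first $n$ slots takes at most
$T_0+2\lceil16\kappa\rceil n$ events, and the fraction of occupied slots converges
to $\sigma/W$. Since $2\lceil16\kappa\rceil W/\sigma$ is smaller
than~\eqref{eq:rate}, the first claim follows.

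For $s\le D$ we may assume that $a\ge1$ is an integer and insert $N=an$ into
equation~\eqref{eq:lower}. The right-hand side is then bounded away from zero.
\end{proof}

To interpret the rate~\eqref{eq:rate}, consider an input sample with weights
$\pm\wmax$, a total negative fraction $r_-$, and a local negative fraction of at
most $r_{\max}<\frac12$. In this case,
\begin{equation}
  \frac{\wmax^2}{\sigma\,\gmin}=\frac{1}{(1-2r_-)(1-2r_{\max})}\,.
\end{equation}
If the negative fraction is roughly uniform, the number of generated events is
the one in equation~\eqref{eq:cost}, up to a constant factor that is independent
of the dimension. Only the $M$ accepted events have to be passed to the detector
simulation.

For $s\le D$ the method remains exact. Theorem~\ref{thm:main} shows that a budget
of order $M^{D/s}$ is then necessary and sufficient to finish with a given high
probability.

\subsection{Methods with a Fixed Number of Events}
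\label{sec:fixed}

The construction in section~\ref{sec:lower} also shows that some bias is
unavoidable for a fixed input sample, whichever distance function or network is
used. This is reminiscent of the absence of unbiased density
estimators~\cite{Rosenblatt}.

\begin{corollary}
\label{cor:bias}
Consider any method that reads a fixed number $N$ of events and always returns
non-negative weights. For every interior $P$ there is a bin $Q$ and a generator
$P'\in\mathcal{P}$ such that the predicted cross section in $Q$ has a relative
bias of at least $cN^{-s/D}$ for $P$ or for $P'$.
\end{corollary}

\begin{proof}
We take $U=Q$ to be a single grid cube, with $h$ chosen as for
equation~\eqref{eq:success}. The prediction is a non-negative function of $N$
events, and $P'\ge e^{-\eta}P$. Its mean for $P'$ is therefore at least
$e^{-N\eta}\ge e^{-\alpha/2}$ times its mean for $P$. By
equation~\eqref{eq:FQ}, the true cross section for $P'$ is at most $e^{-\alpha}$
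times the one for $P$. If both relative biases are at most $\beta<1$, then
$(1+\beta)/(1-\beta)\ge e^{\alpha/2}$, and so
$\beta\ge\tanh(\alpha/4)\ge cN^{-s/D}$.
\end{proof}

A prior bound on the smoothness is necessary, too. If a method had to be exact
for all finite values of $\|g\|_s$, we could keep $\alpha$ fixed while taking
$h\to0$ in section~\ref{sec:lower}. Equation~\eqref{eq:success} would then hold
for all $N$ with the same $\alpha$, and with positive probability the method
would never stop.

If a hard limit on the number of events is required, our algorithm can be
stopped at its first call to the reserve, rejecting all undecided candidates. Its
output then coincides with an exact sample, except with a probability bounded by
equation~\eqref{eq:upper}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that negative weights can be eliminated exactly using nothing but
the events delivered by a generator and the prior bounds~\eqref{eq:class}. The
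accepted events are independent, have equal positive weights, and follow the true
cross section at any sample size. In contrast to cell resampling and its
refinements, no assumption about the experimental resolution is needed.

The probability of exceeding a budget of $N$ events is of the optimal order
$MN^{-s/D}$. If the smoothness exceeds the dimension, the cost per output event is
almost surely bounded in the long run. Otherwise, no exact method achieves linear
cost with a probability approaching one.

Several steps remain before a practical application. Our constants are large.
Although $c_0$ is universal, the constant $C$ in equation~\eqref{eq:upper} grows
rapidly with $D$ and $s$, and a single call to the reserve can be extremely
expensive. Exactness relies on valid bounds for the weights and for $g$, which
have to be established for a given generator. Our model also excludes correlated
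groups of events and counterevents, and regions with a negative cross section,
such as those indicated in~\cite{Merged}. In such regions, no sample with positive
weights can be unbiased. Reducing the constants and extending the method to
correlated events are natural next steps.

\appendix

\section{A linear Bernoulli factory}
\label{sec:factory}

We prove lemma~\ref{lem:factory}. The construction follows the idea of
Huber~\cite{Huber}, with thresholds chosen to make all moments finite. Let
\begin{equation}
  \theta=\frac{1+\gamma}{2}\,,\qquad \rho=\frac{1-\gamma}{1+\gamma}\le e^{-2\gamma}\,.
\end{equation}
Since $\gamma=\theta(1-\rho)$, it suffices to construct a $\rho$-coin. We then
return heads if one further $\theta$-coin shows heads and the $\rho$-coin shows
tails.

The $\rho$-coin is obtained from a random walk on the integers, which starts at
height $1$ and proceeds in stages $j=0,1,\dots$. We define
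\begin{equation}
  b_j=e^{\gamma_0(1-2^{-j})}\,,\qquad \rho_j=b_j\rho\le e^{-\gamma}\,,\qquad
  H_j=4^j\lceil1/\gamma_0\rceil\,.
\end{equation}
In stage $j$, each step uses one $\theta$-coin. On tails, the walk moves down by
one. On heads, it moves up by one with probability $1/b_j$ and otherwise stays
where it is. If it reaches $0$, we return heads. If it reaches $H_j$, we continue
with stage $j+1$ with probability
\begin{equation}
  \label{eq:continue}
  \Bigl(\frac{b_j}{b_{j+1}}\Bigr)^{H_j}\le\exp\bigl(-2^{j-1}\bigr)
\end{equation}
and otherwise return tails.

To the state with height $z$ in stage $j$ we assign the value $\rho_j^z$, and to
the outcomes heads and tails the values $1$ and $0$. The probabilities of moving
up and down are $\theta/b_j$ and $\rho_j\theta/b_j$, so each step preserves the
mean value. So does each change of stage, by equation~\eqref{eq:continue}. The
value is thus a bounded martingale that starts at $\rho$. The estimates below show
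that the procedure stops almost surely. It therefore returns heads with
probability $\rho$.

The upward drift is $\gamma$ in stage $0$. In stage $j$ it is
\begin{equation}
  \frac{\theta}{b_j}(1-\rho_j)\ge\frac{1-e^{-\gamma}}{2\sqrt{e}}\ge\frac{\gamma}{5}\,.
\end{equation}
By Wald's identity, the mean duration of stage $j$ is at most $5H_j/\gamma$ from
any starting height. In stage $0$, the walk reaches $H_0$ with probability
\begin{equation}
  \frac{1-\rho}{1-\rho^{H_0}}\le\frac{2\gamma}{1-e^{-2}}\le2.32\,\gamma\,,
\end{equation}
so Wald's identity bounds the mean duration of this stage by $2.32\,H_0$. Stage
$j\ge1$ is entered with probability at most $2.32\,\gamma\,e^{-(2^j-1)/2}$.
Altogether,
\begin{equation}
  \EE K\le1+2.32\,H_0\Bigl(1+5\sum_{j\ge1}4^je^{-(2^j-1)/2}\Bigr)
  \le1+97\,H_0\le\frac{150}{\gamma_0}\,,
\end{equation}
where we have used that the sum is smaller than $8.1$ and that
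$H_0\le3/(2\gamma_0)$.

For the higher moments, let $t_j=\lceil10H_j/\gamma_0\rceil$. By Markov's
inequality, stage $j$ ends within the next $t_j$ steps with probability at least
$\frac12$, whatever the current height. Once it has been entered, the $q$th moment
of its duration is therefore at most $C_q\,t_j^q$. Minkowski's inequality gives
\begin{equation}
  (\EE K^q)^{1/q}\le1+C_q^{1/q}\sum_{j\ge0}t_j\,e^{-(2^j-1)/(2q)}\,,
\end{equation}
which is finite and independent of $\gamma$.

\end{document}
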